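\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cor}[1]{\langle\!\langle #1\rangle\!\rangle}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Contact Invariance in Relative Gromov-Witten Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

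\begin{abstract}
Katz organized the rubber invariants of a line-bundle $L$ over a projective manifold $X$ into degeneration formulae and a differential graded algebra, both depending on $(X,L)$. For $L$ ample, we show that both depend only on the contact structure of the unit circle bundle, in all genera and with descendants. When $K_X$ is nef, the contact structure also determines the Yukawa couplings of $X$ up to one scale factor. For threefolds these are all the genus zero Gromov-Witten invariants. The proofs use the symplectic sum formula.
\end{abstract}
\maketitle

\section{Introduction}

Symplectic Field Theory \cite{EGH} attaches a differential graded algebra to a contact manifold. Katz \cite{Ka} built an algebro-geometric model of it from the relative Gromov-Witten invariants of Li \cite{Li}. The input of the model is more rigid than a contact manifold: it is a projective manifold $X$ with a line-bundle $L$.

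In Katz's formalism, the rubber invariants of $(X,L)$ with a class $a$ at a distinguished point form an operator $H_a$ in a Weyl algebra. If $\iota:X\to Z$ is a divisor with normal bundle $L$ in a projective manifold, his degeneration formula for the relative potential $F$ reads
\begin{equation}\label{katz}
\partial_{\iota_*a}F=FH_a
\end{equation}
for $a$ restricted from $Z$. The operators with $a\cup c_1(L)=0$ are the components of a Hamiltonian $H$ with $H^2=0$. He proves that the homology of $[H,\cdot\,]$, called Hamiltonian homology, is an invariant of the pair $(X,L)$.

When $L$ is ample, the unit circle bundle $S(L)$ is a contact manifold. We show that the formalism depends only on this contact manifold, and we use this to recover Gromov-Witten invariants of $X$ from it.

In section 2, we describe the symplectic manifolds we need and state the results we quote about their invariants. In section 3, we set up the generating functions.

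In section 4, we prove \eqref{katz} for symplectic fillings of $S(L)$, for all classes $a$ and their descendants. The operator $H_a$ is still the algebraic one.

In section 5, we prove the main result, Theorem \ref{main}: \emph{if $L_+$ and $L_-$ are ample, a contactomorphism $S(L_+)\cong S(L_-)$ induces an isomorphism of differential graded algebras}
\[
(\cH_+,H^+)\cong(\cH_-,H^-).
\]
This holds in all genera and with descendants. It is functorial, and a symplectomorphism of the symplectizations suffices. The whole system \eqref{katz} is likewise a contact invariant up to gauge equivalence.

In section 6, we ask how much of the rubber potential itself is a contact invariant. We prove in Theorem \ref{yukawa} that \emph{if the canonical classes are nef and $n=\dim X_\pm\ge3$, then the couplings $\int\gamma^{\star n}$ of $X_+$ and $X_-$, for $\gamma\in H^2$, agree after one rescaling of the Novikov variables.} For threefolds, the cubic forms agree and the genus zero invariants satisfy
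\[
N^+_A=\epsilon^{L\cdot A}N^-_A
\]
for a single $\epsilon\in\Q^\times$. We do not prove that $\epsilon=1$, nor the analog of this theorem in higher genus.

In section 7, we distinguish the contact structures over two diffeomorphic Calabi-Yau threefolds.

The use of cobordisms to prove invariance is the plan of \cite{EGH}, where a phase-fixing class is one that is not pulled back from $X$; descendant Hamiltonians are due to Fabert \cite{Fa}. Ishikawa \cite{Is} constructs Symplectic Field Theory analytically. He computes it for circle bundles without phase-fixing classes, where the Hamiltonian vanishes. We know of no earlier proof of invariance for Katz's Hamiltonian. Hamilton \cite{Ha} distinguishes circle bundles over four-manifolds by the grading of contact homology. Lemma \ref{span} refines the triangularity argument of Maulik and Pandharipande \cite{MP}, and we use it in the manner of the universal construction of \cite{BHMV}. The recursion operator of section 6 comes from the work of Fabert and Rossi \cite{FR,Ro} on contact homology.

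Cohomology has rational coefficients. A variable has the parity of the class it accompanies, and Koszul signs are understood. Contactomorphisms preserve coorientations.

\section{Background}

\subsection{Circle Bundles and Their Cuts}

Let $X$ be a connected complex projective manifold of dimension $n\geq1$, let $L$ be ample, and put $c=c_1(L)$. In $P=\PP_X(L\oplus1)$, the section $D_0$ with normal bundle $L$ is the \emph{top} and $D_\infty$ is the \emph{bottom}. We write $\pi$ for projections to $X$ and $\iota$ for inclusions of divisors.

Choose a connection form $\alpha$ of period one on $S(L)$ such that $d\alpha$ is a K\"ahler form in the class $c$. The symplectization is $W=(0,\infty)\times S(L)$ with the form $d(\mu\alpha)$. By the Gysin sequence and the hard Lefschetz theorem,
\begin{equation}\label{gysin}
\pi^*:\Prim(X)\cong H^{\le n}(W),\qquad \pi_*:H^{>n}(W)\cong\ker c .
\end{equation}
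Here $\Prim(X)$ is the primitive cohomology and $\ker c$ is the kernel of cup product with $c$. These are Katz's non-phase-fixing and phase-fixing classes.

\begin{definition}
A \emph{presentation} of a symplectic manifold $W$ is a pair $(X_i,L_i)$ as above, with a symplectomorphism from $W$ to the symplectization of $S(L_i)$.
\end{definition}

A contactomorphism of circle bundles gives two presentations of one $W$. We use \eqref{gysin} to identify $\Prim$ and $\ker c$ among all presentations.

Exactly one of the two ends of $W$ has finite volume, so all the coordinates $\mu_i$ tend to $0$ along the same end. Given presentations $i,j$, choose $r,R$ with $\{\mu_j\le r\}\subset\{\mu_i<R\}$. Let $Z_{ij}$ be the symplectic cut obtained from $\{\mu_j\ge r,\ \mu_i\le R\}$ by collapsing the circles in its boundary. It has a top divisor $X_i$ and a bottom divisor $X_j$. Its deformation class does not depend on $r,R$, and $Z_{ii}=P_i$. For suitable $r,R$, cutting $Z_{ik}$ along a level of $\mu_j$ gives $Z_{ij}$ and $Z_{jk}$.

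\begin{lemma}\label{top}
In $Z_{ij}$ the following hold.
\begin{enumerate}
\item Each $b\in H^{\le n}(W)$ has a unique extension $\tilde b$ whose restrictions to $X_i$ and $X_j$ are primitive.
\item For $a\in\ker c$, we have $\iota_{i*}a=\iota_{j*}a$.
\item The symplectic class is $R[X_i]-r[X_j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complements of $X_j$ and $X_i$ retract to $X_i$ and $X_j$, and their intersection is diffeomorphic to $W$. By Mayer-Vietoris and \eqref{gysin}, a class of degree at most $n+1$ is the same as a pair of classes on $X_i,X_j$ that agree on $W$. This gives (1) and (3). Both classes in (2) are the Mayer-Vietoris coboundary of the class on $W$ corresponding to $a$.
\end{proof}

\subsection{The Sum Formula}

Let $e_\nu$ be a homogeneous basis of $H^*(X)$, with dual basis $e^\nu$ and inverse pairing $g^{\nu\nu'}$. A boundary point of multiplicity $k$ carrying $e_\nu$ is recorded by $p_{k,\nu}$ on a top divisor and by $q_{k,\nu}$ on a bottom divisor. These variables have \emph{weight} $k$. We let
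\[
p_{k,\nu}=k\hbar\sum_{\nu'}g^{\nu\nu'}\frac{\partial}{\partial q_{k,\nu'}}
\]
act on polynomials in $q$. A series $F(p)$ defines the functional $v\mapsto F(p)v|_{q=0}$.

The \emph{potential} of a manifold or pair, with insertion $\theta\in H^*(Z)[\psi]$, is the exponential of the series of its connected descendant invariants, weighted by $\hbar^{g-1}$. We write $\cor{\cdots}$ for a connected genus zero correlator with any number of further insertions of $\theta$.

We quote the following properties of symplectic Gromov-Witten invariants.
\begin{enumerate}
\item[(S1)] A closed symplectic manifold has descendant invariants, both absolute and relative to a connected symplectic divisor. They are deformation invariant and obey the dimension formula. They vanish unless the curve class is zero or has positive area. Finitely many classes contribute when genus and area are bounded.
\item[(S2)] Cut a closed symplectic manifold in two along a connected level set of a free Hamiltonian circle action. Its potential is the functional of the lower piece applied to the potential of the upper piece. Here the insertions are pulled back from the union of the pieces, and curve classes with the same image in the union are summed.
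\item[(S3)] The absolute invariants of a projective manifold agree with the algebraic ones.
\item[(S4)] If $\eta_\nu,\eta^\nu$ are dual bases of $H^*(Z)$, the absolute invariants satisfy
\[
\cor{v\psi,v'}+\cor{v,v'\psi}=\sum_\nu\cor{v,\eta_\nu}\cor{\eta^\nu,v'}.
\]
\end{enumerate}
For (S1) and (S2) see \cite{LR,IP}, and \cite[\S3]{HLR} for descendants. For (S3) see \cite{LT,Si}. Property (S4) is the usual consequence of the string equation and the topological recursion relation. The analytic arguments of \cite{LR,IP} have been criticized in \cite{TZ}. Our results depend on that theory only through the statements above. In particular, we do not assume that symplectic and algebraic \emph{relative} invariants agree.

\section{Generating Functions}

\subsection{The Hamiltonian}

Let $A_0\in H_2(X)$ vanish on primitive classes and have $c\cdot A_0=1$. Put $\bar A=A-(c\cdot A)A_0$. The classes $\bar A$ form the dual $\Gamma$ of $\Prim^2(X)$, which depends only on $W$. Let $\tau$ be a general element of $H^*(X)[\psi]$, and put
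\[
\Lambda=\Q[z^\Gamma],\qquad \K=\Lambda((\hbar))[[\tau]],\qquad V=\K[q].
\]
The polynomials of weight at most $d$ form a finite free module $V_{\le d}$. The Weyl algebra $\cW=\Lambda[q][[p,\tau,\hbar]]$, with $p$ written on the right, acts faithfully on $V^\circ=\Lambda[q][[\tau,\hbar]]$.

For $a\in H^*(X)[\psi]$, let $H_a$ be the series of connected algebraic rubber invariants with $a$ at one interior point and $\tau$ at the others, weighted by $\hbar^{g-1}z^{\bar A}$. Then $\hbar H_a\in\cW$. A term of class $A$ lowers weight by $c\cdot A\geq0$, so $H_a$ acts on $V$.

\begin{definition}
Restrict $\tau$ to $\Prim(X)[\psi]$. For $a$ in a homogeneous basis of $(\ker c)[\psi]$, let $\sigma_a$ have parity opposite to $a$. Put
\[
\cH=\Lambda[q,\sigma][[p,\tau,\hbar]][\hbar^{-1}],\qquad H=\sum_a\sigma_aH_a .
\]
\emph{Hamiltonian homology} is the homology of $[H,\cdot\,]$ on $\cH$.
\end{definition}

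For the grading, write $c_1(X)=\rho c+(\text{primitive})$. The variables $z^{\bar A}$, $\hbar$, $\sigma_a$ have degrees $2c_1(X)\cdot\bar A$, $4-2n$, $-1-\deg a$. The coefficient of $b$ in an insertion has degree $2-\deg b$. The variables $p_{k,\nu}$ and $q_{k,\nu}$ have degrees $2-\deg e_\nu\pm2\rho k$.

Setting the descendant variables to zero gives Katz's complex, up to two conventions. First, we multiply in the opposite order. Second, we allow rational exponents in the Novikov ring and omit $z^{A_0}$. Absorbing $z^{kA_0}$ into $p_{k,\nu}$ and $z^{-kA_0}$ into $q_{k,\nu}$ removes that variable from his Hamiltonian. It can be restored by extending $\Lambda$, and our isomorphisms extend with it.

\subsection{Exponential Operators}

Let $\mathbf e=\exp(\hbar^{-1}\sum_k k^{-1}\int_Xp_kq_k)$ be the series of trivial cylinders, where $p_k=\sum p_{k,\nu}e_\nu$ and $q_k=\sum q_{k,\nu}e_\nu$. In this series the $p$'s are commuting variables. An operator on $V$ is determined by its value on $\mathbf e$.

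\begin{definition}
Let $\Phi:\K[q]\to\K[q']$ be even and $\K$-linear, with $\Phi(1)$ a unit of $\K$. Its \emph{normalization} is $\Phi/\Phi(1)$. We call $\Phi$ \emph{exponential} if
\[
\Phi\mathbf e=\Phi(1)\exp(K/\hbar),\qquad K\in\Lambda[q'][[p,\tau,\hbar]],\quad K|_{p=0}=0 .
\]
We call $\Phi$ an \emph{equivalence} if its normalization has no pole in $\hbar$, reduces modulo $(\tau,\hbar)$ to an algebra isomorphism, and conjugates $\cW$ onto $\cW'$. The last condition is required also after extending $\Lambda$.
\end{definition}

Let $\Phi$ be exponential and normalized. Comparing coefficients of $p$ shows that $\Phi$ has no pole and that its reduction is an algebra homomorphism. Moreover, if $S$ is a power series over $V^\circ$ in further variables, with no constant term, then
\begin{equation}\label{wick}
\Phi\exp(S/\hbar)=\exp(S'/\hbar),\quad\text{where $S'$ has no pole in $\hbar$.}
\end{equation}
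Indeed, by Wick's formula the logarithm is a sum over connected graphs with vertices from $K$ and $S$. Each vertex contributes $\hbar^{-1}$ and each edge contributes $\hbar$.

\begin{lemma}\label{conj}
An exponential operator with bijective reduction is an equivalence.
\end{lemma}

\begin{proof}
Normalize $\Phi$ and call its reduction $\varphi$. By completeness $\Phi$ is bijective on $V^\circ$. For $T\in\cW$ we have $T\mathbf e=T(q,p)\mathbf e$. Apply \eqref{wick} to $\mathbf e\exp(\delta T(q,p)/\hbar)$, to first order in $\delta$. This gives the first of the formulae
\[
\Phi T\mathbf e=\lambda(T)\,\Phi\mathbf e,\qquad T'\Phi\mathbf e=\lambda'(T')\,\Phi\mathbf e\quad(T'\in\cW'),
\]
and the second follows by differentiation. Both $\lambda$ and $\lambda'$ take values in $\Lambda[q'][[p,\tau,\hbar]]$.

Modulo $(\tau,\hbar)$, these maps preserve the filtration by order in $p$. On the associated graded, $\lambda$ applies $\varphi$ to the coefficients, and $\lambda'$ is the linear substitution given by the Jacobian matrix of $\varphi$. So both maps are bijective, and $\Phi T\Phi^{-1}=\lambda'^{-1}\lambda(T)$. The argument works over any extension of $\Lambda$.
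\end{proof}

\subsection{The Cap and the Cup}

Let $t,t'$ be two further general elements of $H^*(X)[\psi]$. Give a class $\beta$ on $P$ lying over $A$ the factor $z^{\bar A}$.

\begin{definition}
The \emph{cap} $C$ is the algebraic potential of $(P,D_\infty)$ with insertion $\pi^*\tau+\iota_{0*}t$ and extra factor $s^{\beta\cdot D_0}$. The \emph{cup} $E$ is that of $(P,D_0)$ with insertion $\pi^*\tau+\iota_{\infty*}t'$ and extra factor $y^{\beta\cdot D_\infty}$.
\end{definition}

The \emph{coefficients} of $C$ are those of the monomials in $s,t$; they lie in $V$. The coefficients of $E$, in $y,t'$, are functionals on $V$. A \emph{state} is a series with coefficients in $V$ of the form
\[
C_0\exp(S/\hbar),\qquad C_0\in\K[[t]]^\times,\quad S\in sV^\circ[[s,t]].
\]
The cap is a state.

For a curve over $A$ we have $\beta\cdot D_0-\beta\cdot D_\infty=c\cdot A\ge0$, with equality only for fiber classes. So the coefficients of $s^d$ in $C$ lie in $V_{\le d}$, and those of $y^d$ in $E$ vanish on $V_{<d}$. Let $\gr C$ and $\gr E$ be the contributions of the fiber classes.

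\begin{lemma}\label{span}
\begin{enumerate}
\item The coefficients of $s^d$ in $C$ span $V_{\le d}/V_{<d}$, and those of $y^d$ in $E$ span its dual.
\item An even $\K$-linear map that sends $C$ to a state is exponential. The same holds for $\gr C$, and for $\gr E$ regarded as a state in the variables $p$.
\end{enumerate}
In particular, the coefficients of $C$ span $V$ and those of $E$ separate the points of $V$.
\end{lemma}

\begin{proof}
Consider the genus zero fiber invariant with one interior insertion $\iota_{0*}e\,\psi^l$ and one boundary point of multiplicity $k$ carrying $e'$. By a dimension count in the fibers and \cite{OP}, as in \cite{MP}, it equals
\begin{equation}\label{fiber}
0\quad(l<k-1),\qquad \frac1{k!}\int_Xee'\quad(l=k-1).
\end{equation}
Let $\xi_{k,\nu}(t)$ be the coefficient of $s^k$ in $\hbar^{-1}p_{k,\nu}S$ at $q=\tau=\hbar=0$. By \eqref{fiber} these series have independent linear terms, so they are algebraically independent. If $Q(p)$ has weight $d$ and no pole in $\hbar$, then
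\begin{equation}\label{symbol}
[s^d]\,Q\exp(S/\hbar)|_{q=0}\ \text{ has no pole and reduces to }Q(\xi)\text{ modulo }(\tau,\hbar).
\end{equation}

The series $\gr C$ does not involve $z$, so it suffices to prove (1) at $\tau=0$ over the field $\Q((\hbar))$. A nonzero functional of weight $d$ can be scaled to a $Q$ with no pole and nonzero reduction. By \eqref{symbol} it does not annihilate $C$.

For (2), let $\Phi C$ be a state. The coefficient of $s^0$ shows that $\Phi(1)$ is a unit, and we normalize it to $1$. Write $\Phi\mathbf e=\exp(\sum_dK_d/\hbar)$ with $K_d$ of weight $d$ in $p$. Suppose $K_1,\dots,K_{d-1}$ have no pole, and let $\Phi'$ be the exponential operator they define. Then
\[
[s^d]\big(\hbar\log\Phi e^{S/\hbar}-\hbar\log\Phi'e^{S/\hbar}\big)=[s^d]\,K_d\,e^{S/\hbar}|_{q=0}.
\]
The left side has no pole, by the hypothesis and \eqref{wick}. Suppose $K_d$ has one. Choose a monomial in $\tau$ of least degree whose coefficient has a pole, and let $Q$ be its leading polar coefficient. Then \eqref{symbol} gives $Q(\xi)=0$, a contradiction.

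The argument for $\gr C$ is the same and does not use the sign of $L$. Replacing $L$ by $L^{-1}$ gives the statements about $E$.
\end{proof}

Write $\partial_{t,a}$ for the derivative in $t$ along $a$, and put $\nabla_a=\partial_{\tau,ca}+H_a$. The next statement is Katz's formula for $P$, with descendants.

\begin{proposition}\label{katzP}
For $a\in H^*(X)[\psi]$,
\[
\partial_{t,a}C=\nabla_aC,\qquad (\partial_{t',a}+\partial_{\tau,ca})E=EH_a .
\]
The operators $\nabla_a$ commute. In particular $H^2=0$.
\end{proposition}

\begin{proof}
The potential of $(P,D_0\sqcup D_\infty)$ with insertion $\pi^*\tau$ defines an operator $T$ on $V$. Li's degeneration formula \cite{Li} gives $TC=C$, so $T=1$. By the rigidification lemma \cite[Lemma 2]{MP}, inserting $\iota_{0*}a$ or $\iota_{\infty*}a$ at one more point gives the rubber invariant with insertion $a$. So the derivative of $T$ in either direction is $H_a$. This also shows that the disconnected rubber curves allowed in \cite{Ka} add nothing.

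Now degenerate $P$ to the normal cone of its relative divisor, and use $\iota_{0*}a-\iota_{\infty*}a=\pi^*(ca)$. This gives both equations. Finally, $[\nabla_a,\nabla_b]$ is $\K$-linear and annihilates $C$.
\end{proof}

\section{Degeneration Formulae}

\subsection{Comparison of the Two Theories}

Define $C'$ and $E'$ like $C$ and $E$, using symplectic relative invariants.

\begin{proposition}\label{gauge}
There is a bijective exponential equivalence $G$ of $V$ with $GC=C'$ and $E'G=E$.
\end{proposition}

\begin{proof}
Apply (S1) and Lemma \ref{top}(3) with $r/R$ tending to $1$. Only classes with $\beta\cdot D_0\ge\beta\cdot D_\infty$ contribute, so $C',E'$ are triangular in the same way as $C,E$. Also $C'$, $\gr C'$ and $\gr E'$ are states, where $\gr$ keeps the classes with $\beta\cdot D_0=\beta\cdot D_\infty$. By (S2), (S3) and Li's formula, both $E'C'$ and $EC$ are the absolute potential of $P$.

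By Lemma \ref{span}, suitable combinations of the coefficients of $s^d$ in $C$ and of $y^d$ in $E$ are dual bases for $V_{\le d}/V_{<d}$. The same combinations for $C',E'$ pair to the identity matrix, so they too are dual bases. Hence the coefficients of $C'$ span $V$ and those of $E'$ separate points. It follows that the coefficients of $C$ and $C'$ satisfy the same linear relations. This defines a bijection $G$ preserving each $V_{\le d}$, with $GC=C'$ and $E'G=E$. It is exponential by Lemma \ref{span}(2).

The transpose of $(\gr G)^{-1}$ sends $\gr E$ to $\gr E'$, so it is exponential too. Transposition exchanges $p$ and $q$ in $K$. Therefore the normalization of $(\gr G)^{-1}$ has no pole. The reduction of $G$ is thus triangular with invertible diagonal blocks, and Lemma \ref{conj} applies.
\end{proof}

\subsection{Symplectic Fillings}

Let $Z$ be a closed symplectic manifold containing $X$ as a divisor with normal bundle $L$. Suppose the symplectic form restricts to a K\"ahler form in a multiple of $c$. Every strong filling of $S(L)$ gives such a $Z$ by cutting.

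Give a class $\beta$ the factor $z^{\beta-(\beta\cdot X)\iota_*A_0}$, and complete with respect to area. Let $F'_Z(\theta)$ be the symplectic relative potential. Let $\cD_Z$ be the absolute potential, with the extra factor $s^{\beta\cdot X}$. Put $F_Z=F'_ZG$, evaluated at $\tau=\iota^*\theta$.

\begin{theorem}\label{filling}
For every $a\in H^*(X)[\psi]$, we have $\partial_{\iota_*a}F_Z=F_ZH_a$. If $(Z,X)$ is a projective pair with a K\"ahler form, $F_Z$ is the algebraic relative potential.
\end{theorem}

\begin{proof}
Cut off a neighborhood of $X$. By (S2) and Proposition \ref{gauge},
\begin{equation}\label{sum}
\cD_Z(\theta+\iota_*t)=F_Z(\theta)\,C(\iota^*\theta,t).
\end{equation}
The derivatives of the left side in $\theta$ along $\iota_*a$ and in $t$ along $a$ are equal. Since $\iota^*\iota_*a=ca$, Proposition \ref{katzP} gives $(\partial_{\iota_*a}F_Z)C=F_ZH_aC$. The coefficients of $C$ span $V$, which proves the formula. In the projective case, the algebraic relative potential also satisfies \eqref{sum}, by \cite{Li} and (S3), and \eqref{sum} determines $F_Z$.
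\end{proof}

\section{Hamiltonian Formalism}

\subsection{Contact Invariance}

Fix $W$, and mark objects belonging to the presentation $i$ with that index. In this subsection $\tau$ is primitive, so $\K$ is the same for all presentations.

\begin{theorem}\label{main}
For presentations $i,j$ of $W$ there are equivalences $\Phi_{ij}:V_i\to V_j$ of degree zero such that $\Phi_{ii}=1$, $\Phi_{jk}\Phi_{ij}=\Phi_{ik}$, and
\[
\Phi_{ij}H^i_a=H^j_a\Phi_{ij}\qquad\text{for all }a\in(\ker c)[\psi].
\]
Conjugation by $\Phi_{ij}$ is an isomorphism of differential graded algebras $\cH_i\to\cH_j$, linear in $z,\tau,\sigma,\hbar$. In particular, Hamiltonian homology, with or without descendants, is an invariant of the contact manifold $S(L)$.
\end{theorem}

\begin{proof}
Give a class $\beta$ on $Z_{ij}$ the factor $s^{\beta\cdot X_i}y^{\beta\cdot X_j}z^{\bar\beta}$, where $\bar\beta\in\Gamma$ is the functional $b\mapsto\tilde b\cdot\beta$. Let $\cD_{ij}$ be the absolute potential with insertion $\tilde\tau+\iota_{i*}t+\iota_{j*}t'$. Let $C'_{ij}$ be the potential relative to the bottom, without $y$ and $t'$. Let $E'_{ij}$ be the potential relative to the top, without $s$ and $t$. By (S1) and Lemma \ref{top}(3), $C'_{ij}$ is a state.

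Put $C_{ij}=G_j^{-1}C'_{ij}$ and $E_{ij}=E'_{ij}G_i$. Then $C_{ii}=C_i$ and $E_{ii}=E_i$. The classes $\tilde b$ on $Z_{ij}$ and $Z_{jk}$ glue to $\tilde b$ on $Z_{ik}$, by the uniqueness in Lemma \ref{top}(1). So (S2) gives
\[
\cD_{ik}=E_{jk}C_{ij}\qquad\text{for all }i,j,k.
\]

In particular, $E_jC_{ij}=\cD_{ij}=E_{ij}C_i$. Since $E_j$ separates points, every linear relation among the coefficients of $C_i$ holds for $C_{ij}$. Hence there is a unique operator with
\begin{equation}\label{Phi}
\Phi_{ij}C_i=C_{ij},\qquad E_j\Phi_{ij}=E_{ij}.
\end{equation}
It is characterized by $E_j\Phi_{ij}C_i=\cD_{ij}$. Thus $\Phi_{ii}=1$. The composition law follows from $E_k\Phi_{jk}\Phi_{ij}C_i=E_{jk}C_{ij}=\cD_{ik}$.

For $a\in(\ker c)[\psi]$, Lemma \ref{top}(2) gives $\partial_{t,a}\cD_{ij}=\partial_{t',a}\cD_{ij}$. By Proposition \ref{katzP}, this says
\[
E_j\Phi_{ij}H^i_aC_i=E_jH^j_a\Phi_{ij}C_i ,
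\]
and Lemma \ref{span} gives the intertwining relation.

The operator $G_j\Phi_{ij}$ sends $C_i$ to the state $C'_{ij}$, so it is exponential. Hence the normalization of $\Phi_{ij}$ has no pole. The same is true of its inverse $\Phi_{ji}$, so its reduction is bijective. By Lemma \ref{conj}, $G_j\Phi_{ij}$ is an equivalence, and therefore so is $\Phi_{ij}$. Adjoining $\sigma$ to $\Lambda$ and inverting $\hbar$ gives the isomorphism $\cH_i\to\cH_j$.

Finally, restriction to the two divisors shows that
\[
c_1(Z_{ij})=(1+\rho_i)[X_i]+(1-\rho_j)[X_j]+\tilde b,
\]
where $b$ is the primitive part of both $c_1(X_i)$ and $c_1(X_j)$. Give $s$ and $y$ the degrees $2+2\rho_i$ and $2-2\rho_j$. Then $C_i$, $E_j$ and $\cD_{ij}$ have degree zero by the dimension formula, and so does $\Phi_{ij}$.
\end{proof}

\subsection{Invariance of the Degeneration Formulae}

Now let $\tau$ be arbitrary. The coefficients of the system \eqref{katz} are encoded in the flat connection $\nabla$. By \eqref{gysin}, $X_i$ and $X_j$ have the same Betti numbers. So we may choose graded linear isomorphisms $u,u':H^*(X_i)\to H^*(X_j)$ with $u'(ca)=c\,u(a)$, such that $u$ is the identity on $\ker c$ and $u'$ is the identity on $\Prim$. Identify the variables $\tau$ by $u'$.

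\begin{corollary}
The operator $\Phi_{ij}$ extends to an invertible operator $\Phi$, defined for all $\tau$, with $\Phi\nabla^i_a=\nabla^j_{u(a)}\Phi$ for every $a\in H^*(X_i)[\psi]$.
\end{corollary}

\begin{proof}
As $a$ ranges over a complement of $(\ker c)[\psi]$, the directions $ca$ form a complement of $\Prim[\psi]$. Both connections are flat, so we can extend $\Phi_{ij}$ by parallel transport in these directions. For $a\in(\ker c)[\psi]$, the difference $\Phi H^i_a-H^j_a\Phi$ is then parallel. It vanishes for primitive $\tau$, and hence everywhere.
\end{proof}

\section{The Rational Rubber Potential}

\subsection{Arcs}

From now on we set $z=1$, and $\tau=0$ unless stated otherwise. The ring $\Q[q]$ is the coordinate ring of the space of \emph{arcs} $q(w)=\sum_{k\ge1}q_kw^k$ in $H^*(X)$. Put $\partial=w\,d/dw$. We evaluate the correlators of $X$ at the insertion $q(w)$, giving a class $A$ the factor $w^{c\cdot A}$.

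In genus zero, the virtual cycle of rubber maps pushes forward to that of stable maps to $X$. This is proved for the invariants of projective space in \cite{Ka}, and it is the genus zero case of \cite{JPPZ} in general. So the reduction of $H_a-H_a(1)$ modulo $\hbar$ is the vector field
\[
v_a=\partial\sum_\nu\cor{a,e_\nu}e^\nu
\]
on the space of arcs. Let $U$ be quantum multiplication by $c+\partial q$. Thus
\begin{equation}\label{U}
\int_X(Ue)e'=\int_Xcee'+\partial\cor{e,e'} .
\end{equation}

\begin{definition}
The \emph{recursion operator} is the endomorphism $N=U\partial^{-1}$ of the tangent space $wH^*(X)[[w]]$.
\end{definition}

Its blocks $N_{mk}$, from $w^k$ to $w^m$, are polynomial in $q$ and vanish for $k>m$.

\subsection{Invariance of the Recursion Operator}

For $Z=Z_{ij}$, the reduction of $E_{ij}/E_{ij}(1)$ modulo $\hbar$ is an algebra homomorphism. It is evaluation at an arc $q^Z$ in $H^*(X_i)$, with coefficients in $\Q((y^{-1}))[[t']]$.

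For $Z=P$, the leading term of $q^P_k$ in $y$ is $y^k$ times the fiber contribution. By \eqref{fiber}, the Jacobian of $q_1^P,\dots,q_m^P$ in the coefficients of $1,\psi,\dots,\psi^{m-1}$ in $t'$ is invertible. In particular the coordinates of $q^P$ are algebraically independent.

For $b\in H^*(X)[\psi]$, write $\partial_b$ for $\partial_{t',b}$, and put
\[
Tb=b\psi-\kappa_b,\qquad \kappa_b=\sum_\nu\cor{\iota_{\infty*}b,\pi^*e_\nu}^P\big|_{s=0}\,e^\nu .
\]
Here the correlator is absolute, with insertion $\iota_{\infty*}t'$.

\begin{lemma}\label{recP}
We have $\partial_{Tb}q^P=N\partial_bq^P$.
\end{lemma}

\begin{proof}
We use the following results of Fan, Wu and You \cite{FWY}. Algebraic genus zero relative invariants extend to boundary points of negative multiplicity. The extended invariants satisfy the divisor equation and the topological recursion relation, in which a node splits into points of multiplicities $m$ and $-m$. An invariant with exactly one negative point counts a connected rubber curve through that point glued to relative curves, weighted by the product of the multiplicities at the gluing points.

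Write $q^P=\partial\chi$, so that $\chi$ counts curves with one boundary point. Apply the recursion to the three insertions $\iota_{\infty*}b\psi$, $[D_0]$, and a boundary point of multiplicity $k$. By the divisor equation, the left side gives $\partial_{b\psi}q^P$.

The side of the node carrying $b$ has no other boundary point, so $m\ge0$ because $D_0$ is nef. The terms with $m=0$ give $\partial_{\kappa_b}q^P$. For $m>0$, this side gives the coefficient of $w^m$ in $\partial_b\chi$. On the other side, the point of multiplicity $k$ lies on the rubber curve, which would otherwise have negative $L$-degree. So each curve glued to the rubber has one boundary point, and these curves sum to the insertion $q^P$. By the divisor equation, this side gives the coefficient of $w^{k-m}$ in \eqref{U}; the term $\int cee'$ comes from the constant map. The terms with $m>0$ therefore sum to $U\partial_b\chi$.
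\end{proof}

\begin{proposition}\label{recZ}
For $Z=Z_{ij}$ and $b\in H^*(X_j)[\psi]$, we have $\partial_{Tb}q^Z=N_i\,\partial_bq^Z$, where $T$ is formed on $P_j$.
\end{proposition}

\begin{proof}
We derive from (S4) a recursion whose coefficients depend only on the cap of $X=X_i$. We then identify the coefficients by taking $Z=P_i$.

Let $S^0$ be the connected genus zero potential of the cap, with $\tau\in H^*(X)$. Put
\[
\cJ(\tau,q)=\tau+\sum_{l,\nu}\zeta^{l+1}e^\nu\,\partial_{t,e_\nu\psi^l}S^0\big|_{t=0}.
\]
This is a power series in $s$, $R_0=\tau$ and the $R_k=s^kq_k$. At $s=R=0$, formula \eqref{fiber} gives
\[
\partial\cJ/\partial R_{k,\nu}=\zeta^ke_\nu/k!+O(\zeta^{k+1}).
\]
By the dimension formula, a given monomial in $s,R,\zeta$ occurs in only finitely many of these derivatives. So they form a topological basis of $H^*(X)[[\zeta]]$ over $\Q[[s,R]]$. Put $q_0=\tau$. At $\tau=0$ and for $k\ge1$, define $\cN_{mk}$ by
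\[
-\zeta^{-1}\frac{\partial\cJ}{\partial q_k}=\sum_{m\ge0}\frac{\partial\cJ}{\partial q_m}\,\cN_{mk}.
\]
The entries of $\cN_{mk}$ lie in $s^{k-m}\Q[q][[s]]$.

Let $\theta$ be $\iota_{j*}t'$ plus a general class in $H^*(Z)$. By \eqref{wick}, $\hbar\log F_Z$ has no pole, so the genus zero part of \eqref{sum} is a sum over trees. Root each tree at the cap vertex carrying a chosen $t$-insertion, and let $\hat q$ be the sum of all possible branches. This gives
\begin{equation}\label{tree}
\iota_i^*\theta+\sum_{l,\nu}\zeta^{l+1}e^\nu\cor{\iota_{i*}e_\nu\psi^l}^Z=\cJ(\iota_i^*\theta,\hat q).
\end{equation}
A branch containing a cap vertex is divisible by $s$. Hence $\hat q\equiv q^Z$ modulo $s$ at $\theta=\iota_{j*}t'$. We evaluate all derivatives below at this $\theta$.

Put $v=\iota_{j*}b$ and $\hat v=v\psi-\sum\cor{v,\eta_\nu}^Z\eta^\nu$. By (S4), the derivative of the left side of \eqref{tree} along $\hat v$ is $-\zeta^{-1}$ times its derivative along $v$. Therefore
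\begin{equation}\label{univ}
\partial_{\hat v}\hat q_m=\sum_{k\geq1}\cN_{mk}(\hat q)\,\partial_b\hat q_k\qquad(m\ge1).
\end{equation}

We claim that $\hat v\equiv\iota_{j*}Tb$ modulo $s$. Cut $Z$ near its bottom. A curve in the upper piece with $\beta\cdot X_i=0$ is constant, by Lemma \ref{top}(3). So $\cor{v,\eta}^Z$ at $s=0$ is an invariant of $(P_j,D_0)$ with no boundary points, in which $\eta$ is replaced by $\pi^*\iota_j^*\eta$. The same holds for $Z=P_j$, and the claim follows.

Now take $Z=P_i$ in \eqref{univ}. The left side is a power series in $s$ whose constant term is $(N\partial_bq^P)_m$, by Lemma \ref{recP}. The terms with $k>m$ are divisible by $s$. The matrix $(\partial_b\hat q_k)_{k\le m}$ is invertible when $b$ runs over the $e_\nu\psi^l$ with $l<m$. So $\cN_{mk}(\hat q)-N_{mk}(\hat q)$ has only positive powers of $s$. Since the coordinates of $q^P$ are algebraically independent, the lowest nonzero coefficient of $\cN_{mk}-N_{mk}$ in $s$ does not vanish at $q^P$. Hence $\cN_{mk}-N_{mk}$ has only positive powers of $s$.

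For general $Z_{ij}$, we may therefore reduce \eqref{univ} modulo $s$. This gives the proposition.
\end{proof}

Consider two presentations $+$ and $-$. The reduction of $\Phi_{+-}$ defines a polynomial isomorphism $f$ from the arcs of $X_-$ to the arcs of $X_+$. Let $M$ be its differential.

\begin{theorem}\label{invN}
We have $Mv^-_a=v^+_a$ for $a\in(\ker c)[\psi]$, and $MN_-=N_+M$.
\end{theorem}

\begin{proof}
The first statement is the reduction of Theorem \ref{main}. By \eqref{Phi}, $q^Z=f(q^P)$ for $Z=Z_{+-}$ and $P=P_-$. Lemma \ref{recP} and Proposition \ref{recZ} then give $(MN_--N_+M)\partial_bq^P=0$ for all $b$. Each row of $MN_--N_+M$ has finitely many nonzero entries, and they are polynomials. They vanish at $q^P$ by the invertibility of its Jacobians, and so they vanish identically.
\end{proof}

\subsection{Yukawa Couplings}

Let $n\geq3$. Identify $H^2(X_+)$ with $H^2(X_-)$ by matching $c$ with $c$ and using \eqref{gysin} on primitive classes. This also identifies curve classes. For $\gamma\in H^2(X)$, let $Y_A(\gamma)$ be the contribution of the class $A$ to $\int_X\gamma^{\star n}$, where $\star$ is the small quantum product. Thus $Y_0(\gamma)=\int_X\gamma^n$.

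\begin{theorem}\label{yukawa}
Suppose $K_{X_+}$ and $K_{X_-}$ are nef. Then there is $\epsilon\in\Q^\times$ such that $Y^+_A=\epsilon^{c\cdot A}Y^-_A$ for all $A$.
\end{theorem}

\begin{proof}
We use complex arcs and tangent vectors with values in even cohomology. Write $q_+=f(q_-)$, and let $x_\pm(w)$ be the $H^0$-component of $q_\pm$.

\emph{Step 1: point classes.} Neither manifold is uniruled, so only constant maps contribute to genus zero correlators containing $\pt$. Hence
\[
v_{\pt\psi^l}=\partial\big(x^{l+1}/(l+1)!\big)\,\pt .
\]
We claim that for each arc there is a series $\phi\in w\C[[w]]$ with
\begin{equation}\label{phi}
x_+=x_-\circ\phi,\qquad M(\partial g\cdot\pt)=\partial(g\circ\phi)\cdot\pt\quad\text{for all }g\in w\C[[w]].
\end{equation}
If $x_-'(0)\ne0$, the powers of $x_-$ span $w\C[[w]]$ topologically, and the claim follows from Theorem \ref{invN}. The case $g=w$ shows that the coefficients of $\phi$ are polynomials in the arc. So \eqref{phi} extends to all arcs. The same argument for $M^{-1}$ shows that $\phi$ is invertible. Thus $\phi'(0)$ is a polynomial over $\Q$ with no complex zero. It is a constant $\epsilon\in\Q^\times$.

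\emph{Step 2: $\phi$ is linear.} From now on let $q_-$ take values in $H^2$. Then $x_+=0$. Differentiating \eqref{phi} shows that $M$ acts on $H^0$-components by $g\mapsto g\circ\phi$.

Since $K_X$ is nef, the dimension formula shows that $U$ raises degree by at least two along any arc with $x=0$. The part that raises degree by exactly two depends only on the $H^2$-component of the arc. Therefore $N^n\xi$ is a multiple of $\pt$ and depends only on the $H^0$-component of $\xi$. Put
\[
\cB g=\int_X\partial^{-1}(U\partial^{-1})^n(g\cdot1),\qquad Y=\int_XU^n1 .
\]
The relation $MN_-^n=N_+^nM$ gives $\cB_+(g\circ\phi)=(\cB_-g)\circ\phi$.

Let $h=\partial\phi/\phi$, so that $(\partial^{-1}g)\circ\phi=\partial^{-1}(h\cdot g\circ\phi)$. Form $\tilde\cB$ and $\tilde Y$ from $\tilde U=h\cdot U_-\circ\phi$. Then $\cB_+g=\tilde\cB(hg)$.

The coefficients of $w^{-m}\cB(w^mg)$ are rational functions of $m$. As $U$ is self-adjoint, their expansion at $m=\infty$ is
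\[
m^{-n-1}Yg-(n+1)m^{-n-2}\big(\tfrac12g\,\partial Y+Y\partial g\big)+\cdots .
\]
Compare $\cB_+(w^m)$ with $\tilde\cB(w^mh)$. The first terms give $Y_+=\tilde Yh$, and the second terms then give $\tilde Y\partial h=0$. We have $\tilde Y(0)=\int c^n\neq0$ and $h(0)=1$. So $h=1$, and
\begin{equation}\label{Y}
\phi=\epsilon w,\qquad Y_+(w)=Y_-(\epsilon w).
\end{equation}

\emph{Step 3: the $H^2$-component of $q_+$.} At $m=0$, the coefficient of $m^{-n}$ in $w^{-m}\partial\cB(w^m)$ is
\[
\int_XU(c^{n-1})=\int_Xc^{n-1}(c+\partial q).
\]
So these series for $q_+(w)$ and $q_-(\epsilon w)$ agree. Their constant terms give $\int_{X_+}c^n=\int_{X_-}c^n$. The other terms show that the components along $c$ agree.

For $a\in\ker c$ of degree $2n-2$, we have $v_a=Ua=\partial(\int_Xaq)\,\pt$. By Theorem \ref{invN} and \eqref{phi}, $\int aq_+(w)=\int aq_-(\epsilon w)$. These classes $a$ pair perfectly with $\Prim^2$, and the pairing is the same for both presentations by Lemma \ref{top}. So the $H^2$-component of $q_+(w)$ is $q_-(\epsilon w)$.

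\emph{Step 4: conclusion.} Take $q_-=\gamma w/\epsilon$. By the divisor equation, \eqref{Y} becomes
\[
\sum_A\big(Y^+_A-\epsilon^{c\cdot A}Y^-_A\big)(c+\gamma w)\,e^{wA\cdot\gamma}\,w^{c\cdot A}=0 .
\]
This holds for all $\gamma$, so we may treat $\gamma w$ and $w$ as independent variables. Each power of $w$ then involves finitely many classes $A$. Distinct exponentials are linearly independent over the polynomials, so every term vanishes.
\end{proof}

\begin{corollary}\label{three}
Let $X_\pm$ be threefolds with nef canonical classes, let $L_\pm$ be ample, and suppose $S(L_+)$ and $S(L_-)$ are contactomorphic. Then the cubic forms agree, and the genus zero invariants satisfy $N^+_A=\epsilon^{c\cdot A}N^-_A$. If $b_1(X_\pm)=0$, the rational rubber potentials agree after a linear change of variables preserving the commutation relations.
\end{corollary}

\begin{proof}
For $A\neq0$ we have $Y_A(\gamma)=(A\cdot\gamma)^3N_A$. If $b_1=0$, the cubic form and $b_3$ determine the cohomology ring. Together with the $N_A$ they determine the genus zero potential of $X$, and hence the rational rubber potential. The factor $\epsilon^{c\cdot A}$ is absorbed by $p_k\mapsto\epsilon^kp_k$, $q_k\mapsto\epsilon^{-k}q_k$.
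\end{proof}

\section{Example}

We use a pair of Calabi-Yau threefolds studied by Gross \cite{Gr} and by Ruan. Let $X_+$ and $X_-$ be general anticanonical hypersurfaces in the projective bundles of quotients of
\[
\cO^{\oplus4}\qquad\text{and}\qquad\cO(-1)\oplus\cO^{\oplus2}\oplus\cO(1)
\]
over $\PP^1$. Let $\xi$ be the tautological class and $\eta$ the class of a fiber. Both threefolds are smooth and simply connected, with $H^2$ spanned by $\xi,\eta$. They have the cubic form
\[
(a\xi+b\eta)^3=2a^2(a+6b),
\]
and there is a diffeomorphism between them matching $\xi$ and $\eta$ \cite{Gr}.

For $b>a>0$, the class $L=a\xi+b\eta$ is ample on both. The two circle bundles are diffeomorphic. Their almost contact structures are homotopic, since $c_1$ determines the almost complex structure of such a six-manifold up to homotopy \cite{Wa}.

The section given by the quotient $\cO(-1)$ lies in $X_-$, with normal bundle $\cO(-1)^{\oplus2}$. Its class $A$ has $\xi\cdot A=-1$ and $\eta\cdot A=1$. It is the only irreducible curve on which the nef class $\xi+\eta$ vanishes, so $N^-_A=1$. On $X_+$ the class $\xi$ is nef, so $N^+_A=0$.

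A linear map preserving the cubic form scales each of its two linear factors. If it also fixes $L$, it is the identity. By Corollary \ref{three}, the circle bundles of $L$ over $X_+$ and $X_-$ are not contactomorphic. By Theorem \ref{yukawa}, their symplectizations are not even symplectomorphic.

\end{document}
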